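\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\MT}{\mathscr{M}^T(\mathcal{X})}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\diam}{\mathrm{Diam}}
\newcommand{\umdimm}{\overline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\urdim}{\overline{\mathrm{rdim}}}
\newcommand{\lrdim}{\underline{\mathrm{rdim}}}
\newcommand{\rdim}{\mathrm{rdim}}

\title[Free energy and rate distortion dimension]
{Free energy and ergodic decomposition of rate distortion dimension}
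\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rate distortion dimension measures how fast the cost of describing a random orbit grows as the permitted error shrinks.
Tsukamoto proved that, under arbitrary mixtures of invariant measures of an $\mathbb{R}^d$-action,
the lower rate distortion dimension is concave, and the upper one is convex if the upper metric mean dimension is finite.
We give a short proof of both theorems.
We replace the rate distortion function by a free energy, which has the same growth rates and commutes exactly with mixtures.
The two theorems then become the two forms of Fatou's lemma.
\end{abstract}

\maketitle

\section{Main results} \label{section: main results}

The aim of this paper is to give a short proof of the main theorems of Tsukamoto \cite{Tsukamoto_decomposition},
which compare the rate distortion dimension of an invariant measure with those of its components.
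Rate distortion dimension is due to Kawabata--Dembo \cite{Kawabata--Dembo}.
It entered topological dynamics through the variational principles of Lindenstrauss--Tsukamoto \cite{LT18, LT19},
where it is related to mean dimension as measure theoretic entropy is related to topological entropy.
The entropy of a measure is the average of the entropies of its ergodic components.
The theorems below say how much of this remains true for rate distortion dimension.

We fix a compact metric space $(\X, \mathbf{d})$ and a continuous action $T\colon \mathbb{R}^d\times \X\to \X$.
Let $\MT$ be the space of $T$-invariant Borel probability measures with the weak$^*$ topology.
We write $\mu(f) = \int f\, d\mu$, and $\log$ means $\log_2$.
Each $\mu\in \MT$ has a \textit{rate distortion function} $R(\mu, \varepsilon)$,
whose definition is recalled in \S \ref{subsection: rate distortion function}.
The \textbf{upper and lower rate distortion dimensions} of $\mu$ are
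\[ \urdim(\mu) = \limsup_{\varepsilon\to 0} \frac{R(\mu, \varepsilon)}{\log (1/\varepsilon)}, \qquad
   \lrdim(\mu) = \liminf_{\varepsilon\to 0} \frac{R(\mu, \varepsilon)}{\log (1/\varepsilon)}. \]
They lie in $[0,\infty]$, and we write $\rdim(\mu)$ if they agree.

For $L>0$ put $\mathbf{d}_L(x, x') = \sup_{u\in [0,L)^d} \mathbf{d}(T^u x, T^u x')$.
Let $\#(\X, \mathbf{d}_L, \varepsilon)$ be the least number of open sets of $\mathbf{d}_L$-diameter less than $\varepsilon$
needed to cover $\X$.
The \textbf{entropy at the scale $\varepsilon$}, which is always finite, and the \textbf{upper metric mean dimension}
\cite{Lindenstrauss--Weiss} are
\[ S(\varepsilon) = \lim_{L\to \infty} \frac{\log \#(\X, \mathbf{d}_L, \varepsilon)}{L^d}, \qquad
   \umdimm(\X, T, \mathbf{d}) = \limsup_{\varepsilon\to 0} \frac{S(\varepsilon)}{\log (1/\varepsilon)}. \]

In the following statements $\lambda$ is any Borel probability measure on $\MT$, and
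\[ \mu = \int_{\MT} \nu\, d\lambda(\nu). \]
The ergodic decomposition is a special case.
The statements are \cite[Theorems 1.1, 1.2 and Corollary 1.3]{Tsukamoto_decomposition}.

\begin{theorem} \label{theorem: upper}
If $\umdimm(\X, T, \mathbf{d}) < \infty$, then
\[ \urdim(\mu) \leq \int_{\MT} \urdim(\nu)\, d\lambda(\nu). \]
\end{theorem}

\begin{theorem} \label{theorem: lower}
With no assumption on metric mean dimension,
\[ \lrdim(\mu) \geq \int_{\MT} \lrdim(\nu)\, d\lambda(\nu). \]
\end{theorem}

Since $\lrdim(\mu)\leq \urdim(\mu)$, the two theorems together give:

\begin{corollary}
If $\umdimm(\X, T, \mathbf{d}) < \infty$ and $\rdim(\nu)$ exists for $\lambda$-almost every $\nu$,
then $\rdim(\mu)$ exists and equals $\int \rdim(\nu)\, d\lambda(\nu)$.
\end{corollary}

Our proof works with the \textbf{free energy}
\begin{equation} \label{eq: free energy}
  F(\mu, \beta) = \inf_{\varepsilon>0} \bigl(R(\mu, \varepsilon) + \beta \varepsilon\bigr) \qquad (\beta>0).
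\end{equation}
It has the same growth rates as $R$ (Lemma \ref{lemma: growth}), and it satisfies
\begin{equation} \label{eq: decomposition}
  F(\mu, \beta) = \int_{\MT} F(\nu, \beta)\, d\lambda(\nu).
\end{equation}
The reason for (\ref{eq: decomposition}) is that $F(\cdot, \beta)$ is the infimum of an explicit family of continuous affine functions
(Lemma \ref{lemma: Gibbs}), and this family is directed downward up to arbitrarily small errors (Lemma \ref{lemma: mixing}).
Such an infimum commutes with integration.

The proof in \cite{Tsukamoto_decomposition} first expresses $R(\mu, \varepsilon)$ as an infimum over all ways of
distributing the distortion $\varepsilon$ among the components $\nu$.
This uses regular conditional distributions, conditional mutual information, the data-processing inequality,
concavity of mutual information, continuity results obtained from Wasserstein couplings, and three successive approximations.
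A Borel--Cantelli argument then controls the distortions assigned to the components.
None of these steps is needed here.
Beyond the definitions, we use only that relative entropy is nonnegative and that a random variable with $N$ values
carries at most $\log N$ bits.
The formula for $R(\mu,\varepsilon)$ plays no role in our proof, but we recover it in \S \ref{section: formula}.
We do not revisit the examples in \cite[\S\S 4--5]{Tsukamoto_decomposition},
which show that the hypothesis of Theorem \ref{theorem: upper} cannot be dropped and that both inequalities can be strict.

The ingredients are classical.
For discrete-time sources, the ergodic decomposition of the distortion-rate function is due to
Shields--Neuhoff--Davisson--Ledrappier \cite{SNDL}.
Effros--Chou--Gray \cite{Effros--Chou--Gray} treat Polish alphabets and average over points of equal slope,
and (\ref{eq: decomposition}) is the $\mathbb{R}^d$-version of this Lagrangian formulation.
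Lemma \ref{lemma: Gibbs} is the variational formula of Blahut \cite{Blahut} and Csisz\'{a}r \cite{Csiszar}; we include its proof.
Averaging codebooks, as in Lemma \ref{lemma: mixing}, is a standard device of universal coding \cite{Davisson, Kontoyiannis--Zhang}.
The comparison of the scales $\varepsilon$ and $\varepsilon^c$ and the final use of Fatou's lemma
already occur in \cite{Tsukamoto_decomposition}.
For related results on dimensions defined by entropy of partitions, see Geiger--Koch \cite{Geiger--Koch} and Yang \cite[Theorem 17]{Yang}.
Our contribution is to combine these ideas so that (\ref{eq: decomposition}) is proved directly
and both dimensions are read off from it.

\begin{remark}
The same proofs apply to $\mathbb{Z}^d$-actions, with the counting measure on $\{0, \dots, L-1\}^d$
in place of the Lebesgue measure on $[0,L)^d$.
\end{remark}

\section{Rate distortion function and free energy}

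In this section we recall the definition of $R$ and prove two elementary facts about $F$.
Here $\mu$ denotes an arbitrary element of $\MT$.

\subsection{Mutual information and rate distortion function} \label{subsection: rate distortion function}

The \textbf{relative entropy} of probability measures $P$ and $Q$ is
$\KL(P\|Q) = \int \log \frac{dP}{dQ}\, dP$ if $P\ll Q$, and $\infty$ otherwise.
It is nonnegative by Jensen's inequality.
If random variables $X$ and $Y$ have joint law $\pi$ with marginals $\pi_1$ and $\pi_2$, their \textbf{mutual information} is
\[ I(X;Y) = I(\pi) = \KL(\pi\|\pi_1\otimes \pi_2). \]
It can equivalently be defined, as in \cite{Tsukamoto_decomposition}, by a supremum over finite measurable partitions
of the two spaces; see \cite[Chapter 2]{Pinsker}.

Let $\Y_L = L^1([0,L)^d, \X)$ be the space of measurable maps $y = (y_u)$ from $[0,L)^d$ to $\X$, taken modulo null sets.
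It is a separable metric space under $\int \mathbf{d}(y_u, y'_u)\, du$.
The \textbf{distortion}
\[ D_L(x, y) = \int_{[0,L)^d} \mathbf{d}(T^u x, y_u)\, du \]
is a bounded continuous function on $\X\times \Y_L$.
Let $\Pi_L(\mu)$ be the set of Borel probability measures $\pi$ on $\X\times \Y_L$ with $\pi_1 = \mu$, and put
\[ R_L(\mu, \varepsilon) = \inf \left\{ I(\pi) \mid \pi\in \Pi_L(\mu), \ \pi(D_L) < \varepsilon L^d \right\}. \]
The \textbf{rate distortion function} is
\begin{equation} \label{eq: definition of R}
  R(\mu, \varepsilon) = \lim_{L\to \infty} \frac{R_L(\mu, \varepsilon)}{L^d} = \inf_{L\in \mathbb{N}} \frac{R_L(\mu, \varepsilon)}{L^d}.
\end{equation}
By the usual subadditivity, the limit exists and equals the infimum over $L>0$ \cite[Lemma 2.17]{Tsukamoto_variational},
hence also the infimum over $\mathbb{N} = \{1,2,\dots\}$.
From now on $L\in \mathbb{N}$.

Clearly $R$ is nonnegative and non-increasing in $\varepsilon$. Moreover
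\begin{equation} \label{eq: R and S}
  R(\mu, \varepsilon) \leq S(\varepsilon).
\end{equation}
Indeed, take a cover realizing $N = \#(\X, \mathbf{d}_L, \varepsilon)$ and mark one point in each member.
Let $X$ have law $\mu$, and let $Y\in \Y_L$ be the orbit segment of the marked point of the first member containing $X$.
Then $D_L(X,Y) < \varepsilon L^d$, and $I(X;Y)\leq \log N$ because $Y$ takes at most $N$ values.

\subsection{Free energy}

\begin{lemma} \label{lemma: growth}
With $k$ running over $\mathbb{N}$,
\[ \urdim(\mu) = \limsup_{k\to \infty} \frac{F(\mu, 2^k)}{k}, \qquad
   \lrdim(\mu) = \liminf_{k\to \infty} \frac{F(\mu, 2^k)}{k}. \]
\end{lemma}

\begin{proof}
For $0<c<1$ we have
\begin{equation} \label{eq: sandwich}
  \min \left\{ R(\mu, 2^{-ck}), \, 2^{(1-c)k} \right\} \leq F(\mu, 2^k) \leq R(\mu, 2^{-k}) + 1.
\end{equation}
For the upper bound take $\varepsilon = 2^{-k}$ in (\ref{eq: free energy}).
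For the lower bound distinguish the cases $\varepsilon \leq 2^{-ck}$ and $\varepsilon > 2^{-ck}$.

Divide (\ref{eq: sandwich}) by $k$ and note that $2^{(1-c)k}/k\to \infty$.
Since $R$ is monotone, both dimensions can be computed along any geometric sequence of scales tending to zero.
Hence
\[ c\cdot \urdim(\mu) \leq \limsup_{k\to\infty} \frac{F(\mu, 2^k)}{k} \leq \urdim(\mu), \]
and likewise for $\lrdim(\mu)$ and the lower limit, infinite values included.
Now let $c\to 1$.
\end{proof}

Fix $\beta>0$.
We call a Borel probability measure $q$ on $\Y_L$ a \textbf{codebook of length $L$}, and define its \textbf{cost} by
\[ f_q(x) = -\frac{1}{L^d} \log \int_{\Y_L} 2^{-\beta D_L(x,y)}\, dq(y) \qquad (x\in \X). \]
We have $0\leq f_q \leq \beta\, \diam(\X, \mathbf{d})$.
From $|D_L(x,y) - D_L(x',y)| \leq L^d \mathbf{d}_L(x,x')$ we get $|f_q(x) - f_q(x')| \leq \beta\, \mathbf{d}_L(x,x')$,
so $f_q$ is continuous.
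Note that $f_q$ does not depend on $\mu$.

\begin{lemma} \label{lemma: Gibbs}
$F(\mu, \beta) = \inf_q \mu(f_q)$, where $q$ runs over the codebooks of all lengths.
\end{lemma}

\begin{proof}
Substituting (\ref{eq: definition of R}) into (\ref{eq: free energy}) and taking the infimum over $\varepsilon$ first, we get
\begin{equation} \label{eq: Lagrangian}
  F(\mu, \beta) = \inf_{L\in \mathbb{N}} \ \inf_{\pi\in \Pi_L(\mu)} \frac{I(\pi) + \beta\, \pi(D_L)}{L^d}.
\end{equation}
For a codebook $q$ of length $L$, set
\[ d\pi^q(x,y) = 2^{L^d f_q(x) - \beta D_L(x,y)}\, d\mu(x)\, dq(y). \]
The exponent is bounded, and $\pi^q\in \Pi_L(\mu)$ by the definition of $f_q$.

Given $\pi\in \Pi_L(\mu)$ with $I(\pi)<\infty$, take $q = \pi_2$. Then
\[ 0 \leq \KL(\pi\|\pi^q) = I(\pi) + \beta\, \pi(D_L) - L^d \mu(f_q). \]
By (\ref{eq: Lagrangian}) this gives $\inf_q \mu(f_q) \leq F(\mu, \beta)$.

Conversely, given $q$, take $\pi = \pi^q$.
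Then $\log (d\pi_2/dq)$ is bounded as well, and
\[ I(\pi) = \KL(\pi\|\mu\otimes q) - \KL(\pi_2\|q) \leq \KL(\pi\|\mu\otimes q) = L^d \mu(f_q) - \beta\, \pi(D_L). \]
By (\ref{eq: Lagrangian}) this gives $F(\mu, \beta) \leq \mu(f_q)$.
\end{proof}

\section{Proofs of the main theorems}

In this section we establish (\ref{eq: decomposition}) and deduce Theorems \ref{theorem: upper} and \ref{theorem: lower}.
From now on $\mu = \int \nu\, d\lambda(\nu)$ as in \S \ref{section: main results}.

\subsection{Free energy and convex combination of measures}

We keep $\beta>0$ fixed.
The next lemma says that one codebook can do the work of finitely many, for all invariant measures at once.

\begin{lemma} \label{lemma: mixing}
For any codebooks $q_1, \dots, q_n$ and any $\delta>0$, there is a codebook $q$ such that
\[ \nu(f_q) \leq \min_{1\leq j\leq n} \nu(f_{q_j}) + \delta \qquad \text{for all } \nu\in \MT. \]
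\end{lemma}

\begin{proof}
Let $L_j$ be the length of $q_j$.
Take a common multiple $L$ of $L_1, \dots, L_n$ with $L^{-d}\log n \leq \delta$.
The cubes $a + [0,L_j)^d$ with $a\in A_j := L_j\mathbb{Z}^d\cap [0,L)^d$ tile $[0,L)^d$.
Choose $y^a\in \Y_{L_j}$ $(a\in A_j)$ independently with law $q_j$, and glue them into $y\in \Y_L$ by $y_{a+u} = y^a_u$.
Let $\tilde{q}_j$ be the law of $y$.
Since $D_L(x,y) = \sum_{a} D_{L_j}(T^a x, y^a)$ and $|A_j| = (L/L_j)^d$, independence gives
\[ f_{\tilde{q}_j}(x) = \frac{1}{|A_j|} \sum_{a\in A_j} f_{q_j}(T^a x). \]
Hence $\nu(f_{\tilde{q}_j}) = \nu(f_{q_j})$ for every invariant $\nu$.
Put $q = (\tilde{q}_1 + \dots + \tilde{q}_n)/n$.
For each $j$ we have $q\geq \tilde{q}_j/n$, so $f_q \leq f_{\tilde{q}_j} + L^{-d}\log n$ everywhere on $\X$.
Integrating against $\nu$ proves the lemma.
\end{proof}

\begin{proposition} \label{proposition: decomposition}
The function $\nu\mapsto F(\nu, \beta)$ is Borel measurable, and
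\[ F(\mu, \beta) = \int_{\MT} F(\nu, \beta)\, d\lambda(\nu). \]
\end{proposition}

\begin{proof}
Since $C(\X)$ is separable, there are codebooks $q_1, q_2, \dots$ whose costs are uniformly dense in the set of all costs.
By Lemma \ref{lemma: Gibbs}, the bounded continuous functions
\[ g_n(\nu) = \min_{1\leq j\leq n} \nu(f_{q_j}) \]
decrease to $F(\nu, \beta)$ for every $\nu\in \MT$.
In particular $F(\cdot, \beta)$ is measurable.

Every codebook $q$ satisfies
\[ \mu(f_q) = \int \nu(f_q)\, d\lambda(\nu) \geq \int F(\nu, \beta)\, d\lambda(\nu). \]
Taking the infimum over $q$ gives $F(\mu,\beta) \geq \int F(\nu, \beta)\, d\lambda(\nu)$.
On the other hand, the codebook $q$ obtained from $q_1, \dots, q_n$ by Lemma \ref{lemma: mixing} with $\delta = 1/n$ satisfies
\[ F(\mu, \beta) \leq \mu(f_q) = \int \nu(f_q)\, d\lambda(\nu) \leq \int g_n\, d\lambda + \frac{1}{n}. \]
The right-hand side tends to $\int F(\nu, \beta)\, d\lambda(\nu)$ by dominated convergence.
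\end{proof}

\subsection{Proofs of Theorems \ref{theorem: upper} and \ref{theorem: lower}}

Put $\varphi_k(\nu) = F(\nu, 2^k)/k \geq 0$ for $k\in \mathbb{N}$.
By Proposition \ref{proposition: decomposition}, $\varphi_k(\mu) = \int \varphi_k\, d\lambda$.
By Lemma \ref{lemma: growth}, $\urdim = \limsup_k \varphi_k$ and $\lrdim = \liminf_k \varphi_k$ on $\MT$.
In particular both dimensions are measurable functions of $\nu$.

\begin{proof}[Proof of Theorem \ref{theorem: upper}]
By (\ref{eq: R and S}) and (\ref{eq: sandwich}) we have $\varphi_k \leq (S(2^{-k}) + 1)/k$.
This is bounded in $k$ because $\umdimm(\X, T, \mathbf{d})<\infty$.
So Fatou's lemma for upper limits applies:
\[ \urdim(\mu) = \limsup_{k\to \infty} \int \varphi_k\, d\lambda
   \leq \int \limsup_{k\to \infty} \varphi_k\, d\lambda = \int \urdim(\nu)\, d\lambda(\nu). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: lower}]
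Since $\varphi_k\geq 0$, Fatou's lemma gives
\[ \lrdim(\mu) = \liminf_{k\to \infty} \int \varphi_k\, d\lambda
   \geq \int \liminf_{k\to \infty} \varphi_k\, d\lambda = \int \lrdim(\nu)\, d\lambda(\nu). \qedhere \]
\end{proof}

\section{Another consequence} \label{section: formula}

The proofs of the main theorems are complete.
In this supplementary section we show that Proposition \ref{proposition: decomposition} also yields
the exact formula of \cite[Theorem 3.9]{Tsukamoto_decomposition}.

\begin{proposition}
For every $\varepsilon>0$,
\[ R(\mu, \varepsilon) = \inf \int_{\MT} R(\nu, \varepsilon_\nu)\, d\lambda(\nu), \]
where the infimum is over measurable functions $\nu\mapsto \varepsilon_\nu\in (0,\infty)$ with
$\int \varepsilon_\nu\, d\lambda(\nu) \leq \varepsilon$.
\end{proposition}

\begin{proof}
For a convex non-increasing function $g\colon (0,\infty)\to [0,\infty)$, put $\hat{g}(\beta) = \inf_{t>0} (g(t) + \beta t)$.
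Then $\hat{g}$ determines $g$, because
\begin{equation} \label{eq: inversion}
  g(\varepsilon) = \sup_{\beta\in \mathbb{Q},\, \beta>0} \bigl(\hat{g}(\beta) - \beta\varepsilon\bigr).
\end{equation}
Indeed, if $-\beta_0\leq 0$ is the slope of a supporting line of $g$ at $\varepsilon$, then
$g(\varepsilon) + \beta_0\varepsilon \leq \hat{g}(\beta) \leq g(\varepsilon) + \beta\varepsilon$ for all $\beta>\beta_0$.

Relative entropy is jointly convex by the log-sum inequality, so $I$ is convex on $\Pi_L(\nu)$.
Hence each $R_L(\nu, \cdot)$ is convex, and so is the limit $R(\nu, \cdot)$ in (\ref{eq: definition of R}).
Thus (\ref{eq: inversion}) applies to $g = R(\nu, \cdot)$, for which $\hat{g} = F(\nu, \cdot)$.
This shows that $R$ is jointly measurable.

Let $G(\varepsilon)$ be the infimum in the statement.
It is at most $S(\varepsilon)$ and non-increasing, and it is convex because every $R(\nu,\cdot)$ is convex.
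By definition
\[ \hat{G}(\beta) = \inf \int \bigl(R(\nu, \varepsilon_\nu) + \beta\varepsilon_\nu\bigr)\, d\lambda(\nu)
   \geq \int F(\nu, \beta)\, d\lambda(\nu), \]
where the infimum is now over all positive integrable functions $\nu\mapsto \varepsilon_\nu$.
To see that equality holds, fix $\delta>0$ and an enumeration of the positive rationals.
Let $\varepsilon_\nu$ be the first rational $t$ with $R(\nu, t) + \beta t < F(\nu, \beta) + \delta$.
Such a $t$ exists because $R$ is non-increasing.
The function $\nu\mapsto \varepsilon_\nu$ is measurable, and it is bounded because $F(\nu, \beta)\leq \beta\, \diam(\X, \mathbf{d})$.
So $\hat{G}(\beta) \leq \int F(\nu, \beta)\, d\lambda(\nu) + \delta$.

By Proposition \ref{proposition: decomposition} we conclude that $\hat{G} = F(\mu, \cdot)$.
Now (\ref{eq: inversion}) gives $G = R(\mu, \cdot)$.
\end{proof}

\end{document}
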